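\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}\,}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\KL}{KL}

\title{An invariance principle for small deviation probabilities\\ and sums of non-Gaussian stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem whose error is multiplicative and does not depend on the dimension. Let $X$ be a sum of independent centered vectors from the Euclidean unit ball, and let $G$ be Gaussian with the same covariance. Then $X$ and $G$ give every symmetric convex set the same probability, however small, up to enlarging the set by the cube $[-r,r]^m$ and up to a factor $\exp(C\,\E|X|^2/r^3)$. Approximate Anderson and correlation inequalities for $X$ follow. We then show that the small deviation constant of fractional Brownian motion is universal. The asymptotics found by Aurzada and Lifshits for sums of Gaussian sequences holds, in the whole range of growing boundaries, for every linear process with the same spectral behavior whose innovations have all moments. As a second application, we find the rate of the probability that random points in a cube have small discrepancy, down to polylogarithmic levels.
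\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Most of what is known about small deviation probabilities concerns Gaussian processes, see the survey \cite{LS}. The reason lies in the tools. Anderson's inequality, log-concavity and the correlation inequality \cite{Roy} all fail for sums of random signs. This paper asks whether the resulting Gaussian rates and constants are nevertheless universal.

The model result goes back to Chung \cite{Ch} and Mogul'ski\u{\i} \cite{Mog}. For a centered random walk $(S_n)$ with steps of unit variance,
\[
 \ln\P\{\max_{n\le N}|S_n|\le f_N\}\sim-\frac{\pi^2}{8}\,Nf_N^{-2},\qquad f_N\to\infty,\quad f_N=o(\sqrt N).
\]
The proof cuts time into independent pieces. For fractional Brownian motion (FBM) $W^H$, $0<H<1$, there is a constant $\kappa_H\in(0,\infty)$ such that \cite{LL}
\[
 \ln\P\{\sup_{0\le t\le1}|W^H(t)|\le\eps\}\sim-\kappa_H\,\eps^{-1/H},\qquad\eps\to0 .
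\]
Aurzada and Lifshits \cite{AL} obtained the corresponding theorem for sums of stationary \emph{Gaussian} sequences under a spectral assumption. They also showed that weak convergence to FBM does not suffice. Their proofs use the Gaussian inequalities at almost every step.

The usual means of passing to non-Gaussian sums are of limited help here. Weak convergence covers only radii that decrease at a sufficiently slow, unspecified rate; see \cite{dA} for small deviations in the functional central limit theorem. Couplings and Berry--Esseen bounds, such as those in \cite{Yu,CCK}, have additive errors, which swamp an exponentially small probability. Small ball bounds such as those in \cite{RV} lose a constant factor per dimension. For discrete summands there is a further difficulty: it is not clear that the probability is positive. For cubes this is the Koml\'os problem, solved only recently by Guo, Fang and Lu \cite{GFL}; Karingula and Lovett \cite{KL} gave a short proof. The result closest to ours is due to Akbas and Sra \cite[Corollary 4.1]{AS}. For independent fair signs $\eps_i$, vectors $u_i$ in the Euclidean unit ball and $r\ge C$, they show that
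\begin{equation}\label{AS}
 \P\Big\{\Big|\sum\eps_iu_i\Big|_\infty\le r\Big\}\ge\exp\Big(-Cr^{-2}\sum|u_i|^2\Big).
\end{equation}

We prove a two-sided comparison with the Gaussian law whose error is of smaller order than the exponent in \eqref{AS}. It therefore transfers exact constants. The results are stated in Sections~\ref{s:vec}--\ref{s:emp} and proved in Sections~\ref{p:conc}--\ref{p:emp}.

\subsection{Sums of independent vectors}\label{s:vec}

Write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms on $\R^m$, and let $B=[-1,1]^m$. Let $Y_i$ be independent centered random vectors in $\R^m$, and put
\[
 X=\sum_iY_i,\qquad V=\sum_i\E|Y_i|^2<\infty .
\]
Let $G$ be the centered Gaussian vector with the covariance of $X$. In this subsection $c,C$ are positive absolute constants; in particular, they do not depend on $m$.

The first result concerns the concentration function $Q_X(A)=\sup_y\P\{X\in y+A\}$. It needs neither convexity nor boundedness, and the number of summands may be infinite.

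\begin{thm}\label{t:conc}
Let $r>0$, assume that $\E|Y_i|^2\le cr^2$ for all $i$, and put
\[
 \LL=\sum_i\E\min\{|Y_i/r|^2,|Y_i/r|^3\}.
\]
Then for every closed set $A\subset\R^m$,
\[
 Q_X(A)\le e^{C\LL}\,Q_G(A+rB),\qquad Q_G(A)\le e^{C\LL}\,Q_X(A+rB).
\]
\end{thm}

For $G$, the best position of a symmetric convex set is the central one. For $X$ this is false, and Theorem~\ref{t:conc} does not say where the best position is. Our main result shows that the center is almost as good.

\begin{thm}\label{t:main}
Let $Y_1,\dots,Y_n$ satisfy $|Y_i|\le1$, and let $r\ge C$. Then for every closed convex set $K=-K$,
\begin{align}
 \P\{X\in K+rB\}&\ge e^{-CV/r^3}\,\P\{G\in K\},\label{main1}\\
 \P\{G\in K+rB\}&\ge e^{-CV/r^3}\,\P\{X\in K\}.\label{main2}
\end{align}
\end{thm}

The summands need not be symmetric, identically distributed or continuous. With $K=rB$ and the Gaussian bound \eqref{sidak} below, \eqref{main1} gives back \eqref{AS}. The Gaussian tools can now be carried over to $X$.

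\begin{cor}\label{c:tools}
Under the assumptions of Theorem~\ref{t:main}, let $K,K'$ be closed, convex and symmetric. Then
\begin{gather*}
 \P\{X\in K+rB\}\ge e^{-CV/r^3}\,Q_X(K),\\
 \P\{X\in(K+rB)\cap(K'+rB)\}\ge e^{-CV/r^3}\,\P\{X\in K\}\,\P\{X\in K'\},\\
 \big|\ln\P\{|X|_\infty\le r\}-\ln\P\{|G|_\infty\le r\}\big|\le CVr^{-9/4}.
\end{gather*}
\end{cor}

\subsection{Linear processes and FBM}\label{s:lin}

Let $(\zeta_j)_{j\in\Z}$ be i.i.d.\ with mean zero and variance one, let $0\ne a\in\ell_2(\Z)$, and put
\[
 \xi_n=\sum_{k\in\Z}a_k\zeta_{n-k},\qquad S_n=\sum_{j=1}^n\xi_j,\qquad\sigma_n^2=\E S_n^2 .
\]
Denote by $S_n^G$ the same sums built from standard normal innovations. Our only assumption on $a$ is that
\begin{equation}\label{var}
 \sigma_n^2\sim n^{2H}\ell(1/n),\qquad 0<H<1,
\end{equation}
with $\ell$ slowly varying at zero. For a boundary $f_N$, let $\Delta_N=\min\{n:\sigma_n\ge f_N\}$.

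\begin{thm}\label{t:lin}
Assume \eqref{var} and that $\zeta_0$ has finite moments of all orders. If $f_N\to\infty$ and $f_N=o(\sigma_N)$, then
\[
 \ln\P\{\max_{n\le N}|S_n|\le f_N\}=\ln\P\{\max_{n\le N}|S^G_n|\le f_N\}+o(N/\Delta_N).
\]
The inequality ``$\le$'' holds without any moment assumption beyond finite variance.
\end{thm}

The innovations may be discrete and asymmetric, and $f_N$ may grow arbitrarily slowly. No smoothness, causality or rate of decay is required of $(a_k)$.

By \cite[Theorem 1]{AL}, the Gaussian term is at least $-(\kappa_H+o(1))N/\Delta_N$. By \cite[Theorem 3]{AL}, it is equivalent to $-\kappa_HN/\Delta_N$ if the spectral density satisfies
\begin{equation}\label{spec}
 \frac1{2\pi}\Big|\sum_ka_ke^{iku}\Big|^2\sim\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\,\ell(|u|)\,|u|^{1-2H},\qquad u\to0 .
\end{equation}
Both statements therefore extend to the non-Gaussian case.

\begin{cor}
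Under the assumptions of Theorem~\ref{t:lin},
\[
 \ln\P\{\max_{n\le N}|S_n|\le f_N\}\ge-(\kappa_H+o(1))\,N/\Delta_N ,
\]
with equality if \eqref{spec} holds. If moreover $\ell\equiv1$, the left-hand side is equivalent to $-\kappa_HNf_N^{-1/H}$.
\end{cor}

\subsection{Empirical processes}\label{s:emp}

Theorem~\ref{t:main} uses no time structure, so it applies equally to random fields. Let $d\ge2$, let $U_1,U_2,\dots$ be independent and uniform on $[0,1]^d$, and consider the star discrepancy
\[
 D_n^*=\sup_{x\in[0,1]^d}\big|\#\{i\le n:U_i\in[0,x)\}-nx_1\cdots x_d\big| .
\]
Let $W$ be the Brownian sheet and $W^0(x)=W(x)-x_1\cdots x_d\,W(1,\dots,1)$. Bilyk, Neumayer and Ullrich \cite{BNU} proved that
\begin{equation}\label{BNU}
 -\ln\P\{\sup|W|\le\eps\}\asymp\eps^{-2}\ln^{2d-1}(1/\eps),\qquad\eps\to0,
\end{equation}
where $\asymp$ denotes equality up to constant factors.

\begin{thm}\label{t:emp}
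If $t_n\ge(\ln n)^{5d}$ and $t_n=o(\sqrt n)$, then
\[
 -\ln\P\{D_n^*\le t_n\}\sim-\ln\P\{\sup|W^0|\le t_n/\sqrt n\}\asymp\frac n{t_n^2}\,\ln^{2d-1}\frac n{t_n^2}.
\]
\end{thm}

Some polylogarithmic restriction on $t_n$ is necessary, since $D_n^*\ge c_d(\ln n)^{(d-1)/2}$ for every configuration \cite{Roth}.

\section{Proof of Theorem~\ref{t:conc}}\label{p:conc}

\subsection{Preliminaries}

Let $\rho_1$ be the probability density proportional to $(1-x^2)_+^5$. Let $Z$ be a vector with density $\rho(x)=\prod_j\rho_1(x_j)$, independent of everything else. Thus $Z\in B$ and $\rho\in C^4$. The proof rests on the following dimension-free inequality of Bernstein type.

\begin{lem}\label{l:bern}
Let $F\ge0$ be bounded and measurable, $h=F*\rho$ and $M=\sup h$. Then $|\partial_v^kh|\le CM|v|^k$ for $k=2,3$ and all $v\in\R^m$.
\end{lem}

The point is that $M$ is the supremum of $h$, which may be exponentially smaller than that of $F$.

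\begin{proof}
Let $|v|=1$ and put $u_k=\partial_v^k\ln\rho$ in the interior of $B$. For $k=2,3,4$ we have $|u_k|\le C\sum_jv_j^2(1-x_j^2)^{-k}$. By the inequalities of Young and Jensen,
\begin{align*}
 \partial_v^4\rho/\rho&=u_1^4+6u_1^2u_2+3u_2^2+4u_1u_3+u_4\\
 &\ge-C\big(u_2^2+|u_3|^{4/3}+|u_4|\big)\ge-C\sum_jv_j^2(1-x_j^2)^{-4}.
\end{align*}
On $(-1,1)$ we have $\rho_1(x)(1-x^2)^{-4}\le C[\rho_1(x-\frac12)+\rho_1(x+\frac12)]$. Hence, with $e_j$ the coordinate vectors,
\[
 \partial_v^4\rho(x)\ge-C\sum_jv_j^2\,[\rho(x-e_j/2)+\rho(x+e_j/2)],\qquad x\in\R^m .
\]
Convolving with $F$ gives $\partial_v^4h\ge-CM$.

So the function $g(t)=h(y+tv)+CMt^4$ has a nondecreasing third derivative, and it is $O(M)$ on $[-3,3]$. The number $g'''(0)=\partial_v^3h(y)$ lies between the third differences of $g$ on $\{-3,\dots,0\}$ and on $\{0,\dots,3\}$. This proves the case $k=3$. Taylor's formula for $h(y+v)+h(y-v)-2h(y)$ then gives the case $k=2$.
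\end{proof}

\subsection{Proof of the theorem}

We apply Lindeberg's replacement method to suprema over translations.

\begin{prop}\label{p:smooth}
Under the assumptions of Theorem~\ref{t:conc}, for every bounded measurable $F\ge0$, each of the numbers
\[
 \sup_y\E F(y+X+rZ),\qquad\sup_y\E F(y+G+rZ)
\]
is at most $e^{C\LL}$ times the other.
\end{prop}

\begin{proof}
By scaling, let $r=1$. Since $F*\rho$ is Lipschitz, it suffices to treat finite sums. Write $G=\sum G_i$, where the $G_i$ are independent Gaussian vectors with the covariances of the $Y_i$. Put $v_i=\E|Y_i|^2\le c$, and let $\LL_i$ be the $i$th term of $\LL$. Splitting according to $|Y_i|\le1$ or not gives $v_i\le\LL_i^{2/3}+\LL_i$. Hence $\E|G_i|^3\le Cv_i^{3/2}\le C\LL_i$.

Fix $i$, and put
\[
 h(y)=\E F\Big(y+\sum_{k<i}Y_k+\sum_{k>i}G_k+Z\Big),\qquad M=\sup h .
\]
Lemma~\ref{l:bern} applies to $h$. By Taylor's formula, for all $y$,
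\[
 |\E h(y+Y_i)-\E h(y+G_i)|\le CM\LL_i ,
\]
and both expectations are at least $h(y)-CMv_i$. If $c$ is small, both have supremum at least $M/2$. The two suprema therefore differ by a factor of at most $1+C\LL_i$. Multiply over $i$.
\end{proof}

Now take $F=\ind_{A+rB/2}$ and use $r/2$ in place of $r$. Since
\[
 \ind_A(x)\le\E F(x+rZ/2)\le\ind_{A+rB}(x),
\]
Theorem~\ref{t:conc} follows.

\section{Proof of Theorem~\ref{t:main}}

\subsection{Preliminaries}

For a centered Gaussian vector $G$ and symmetric convex sets $K,K'$, Anderson's inequality says that $Q_G(K)=\P\{G\in K\}$. It implies that $\P\{G\in K\}$ decreases as the covariance increases. The correlation inequality \cite{Roy} says that $\P\{G\in K\cap K'\}\ge\P\{G\in K\}\P\{G\in K'\}$. In particular,
\begin{equation}\label{sidak}
 \P\{G\in rB\}\ge\exp(-C\,\E|G|^2/r^2).
\end{equation}
For any seminorm, the function $\varphi(t)=-\ln\P\{\|G\|\le t\}$ is convex by log-concavity. It is also nonnegative and nonincreasing, so
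\begin{equation}\label{convex}
 \varphi((1-\eta)t)-\varphi((1+\eta)t)\le8\eta\,\varphi(t/2),\qquad0<\eta\le1/4 .
\end{equation}

We write $\KL(Q|P)$ for relative entropy. It obeys the chain rule and does not increase under mappings. If $Q(E)=1$, then $P(E)\ge e^{-\KL(Q|P)}$; this also holds when $P$ has mass less than one.

We need three balancing lemmas. Part (a) of the first is the theorem of Guo, Fang and Lu \cite{GFL}. The proof is the splitting argument of Karingula and Lovett \cite{KL}, which we reproduce in order to extract part (b).

\begin{lem}\label{l:game}
There is an absolute constant $C_0$ such that the following holds for all $u_1,\dots,u_n\in\R^m$ with $|u_i|\le1$.

{\rm(a)} There are signs $\eps_i$ with $|\sum\eps_iu_i|_\infty\le C_0$.

{\rm(b)} There are Borel functions $t_i=t_i(z_1,\dots,z_{i-1})\in\{0,\pm1,\pm2\}$ such that $|\sum z_iu_i|_\infty\le C_0$ for every real sequence with $|z_i-t_i|\le1/2$ for all $i$.
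\end{lem}

\begin{proof}
We have $\|\partial_v\rho\|_1\le(\int(\partial_v\rho)^2/\rho)^{1/2}=C|v|$. So for large $C_0$, the density $p_n$ of $C_0Z$ satisfies $\|p_n(\cdot+6u_i)-p_n\|_1\le2/3$ for all $i$. For $k=n,\dots,1$, define $p_{k-1}$ on $\R^m\times\{0,1\}^{n-k+1}$ by
\[
 p_{k-1}(x,b,1)=\tfrac12\min_\pm p_k(x\pm3u_k,b),\qquad
 p_{k-1}(x,b,0)=\tfrac12\max_\pm p_k(x\pm3u_k,b).
\]
This operation preserves the total mass and the mean of $(x,b)$. It does not increase the $L_1$-distance between translates in $x$, because sorting two numbers is an $\ell_1$-contraction. Hence the new bit has mean $\beta_k\ge1/3$.

Let $A_k$ be the set of $x$ such that $(x,\beta_n,\dots,\beta_{k+1})$ lies in the convex hull of $\{p_k>0\}$. These are convex Borel sets, and $A_n\subset C_0B$. Also $0\in A_0$, since $(0,\beta_n,\dots,\beta_1)$ is the mean of $p_0$.

Let $x\in A_{k-1}$ and fix a convex combination showing this. Points with last bit $1$ have total weight $\beta_k$, and both shifts $\pm3u_k$ move them into $\{p_k>0\}$. For each of the other points at least one shift does so. These forced shifts displace the combination by $tu_k$, where $|t|\le3(1-\beta_k)\le2$. Consequently
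\[
 x+zu_k\in A_k\qquad\text{whenever }|z-t|\le1 .
\]
Start from $x=0$. For (a), note that $[t-1,t+1]$ contains $1$ or $-1$. For (b), let $t_k$ be the least integer in $[-2,2]$ with $x+(t_k\pm\frac12)u_k\in A_k$.
\end{proof}

The next lemma refines \eqref{AS} for coordinates of very small or very large variance. It uses the partial coloring method of Beck \cite{Beck} and Spencer \cite{Sp}.

\begin{lem}\label{l:signs}
Let $0<\alpha\le1\le p$, let $|u_i|\le1/(2C_0)$, and put $x_j=\sum_iu_{ij}^2$. Then for independent fair signs,
\[
 \P\Big\{\Big|\sum_i\eps_iu_i\Big|_\infty\le1\Big\}\ge\exp\Big(-C_{\alpha,p}\sum_j\min\{x_j^\alpha,x_j^p\}\Big).
\]
\end{lem}

\begin{proof}
\emph{One round.} Let $\chi_i$, $i\in I$, be independent symmetric variables in $\{0,\pm1\}$ with $\P\{\chi_i=0\}\ge1/2$. We can write $\chi_i=\delta_i-\delta_i'$, where $(\delta_i')$ is an independent copy of a sequence $(\delta_i)$ of independent Bernoulli variables. For $r>0$, let $W_j$ be the integer nearest to $r^{-1}\sum_I(\delta_i-\E\delta_i)u_{ij}$, and let $z_j=r^{-2}\sum_Iu_{ij}^2$.

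By Hoeffding's inequality, $\E|W_j|\le C_kz_j^{k/2}$ for all $k\ge1$. The Shannon entropy of an integer variable $W$ is at most $C_\beta(\E|W|)^\beta$ for all $\beta\in(0,1)$. So the entropy of $W_j$ is at most $C\min\{z_j^\alpha,z_j^p\}$. By Jensen's inequality, two independent copies of $(W_j)_j$ coincide with probability at least $\exp(-\text{entropy})$. Since entropy is subadditive,
\[
 \P\Big\{\Big|\sum_I\chi_iu_i\Big|_\infty\le r\Big\}\ge\exp\Big(-C\sum_j\min\{z_j^\alpha,z_j^p\}\Big).
\]

Take $r=r_s=\frac14(s+1)^{-2}$, $s\ge0$. If $x_j\le1$, use $z_j^p\le(x_j/r_s^2)^{p-1}z_j$. If $x_j>1$, use $z_j^\alpha\le\bar z^\alpha+\bar z^{\alpha-1}z_j$ with $\bar z=(2/3)^sx_j/r_s^2$. The probability is then at least $\exp(-A_s-\sum_{i\in I}b_{s,i})$, where $A_s,b_{s,i}\ge0$ do not depend on $I$ or on the laws of the $\chi_i$, and
\begin{equation}\label{rounds}
 \sum_{s\ge0}\Big(A_s+(2/3)^s\sum_ib_{s,i}\Big)\le C\sum_j\min\{x_j^\alpha,x_j^p\}.
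\end{equation}

\emph{Iteration.} Fix $T$ and define
\[
 c_{T,i}=\ln2,\qquad c_{s,i}=\min\{\ln2,\ b_{s,i}+\tfrac23c_{s+1,i}\}.
\]
We generate the signs in rounds $s=0,\dots,T$. Initially all indices are active. In round $s$, the active indices with $c_{s,i}=\ln2$ are set aside. Each other active index independently receives a fair sign with probability $1/3$, and otherwise stays active. At the end, the indices set aside receive fair signs. The result is a uniform sign vector.

Call round $s$ good if the signed sum of the vectors colored in it lies in $r_sB$. Given the active set $I$ at the start of round $s$, let $\nu$ be the number of indices set aside from then on. Let $F_s(I)$ be the expectation of $2^{-\nu}$ times the indicator that all rounds from $s$ on are good. We claim that
\[
 F_s(I)\ge\exp\Big(-\sum_{s'\ge s}A_{s'}-\sum_{i\in I}c_{s,i}\Big).
\]
This is clear for $s=T$. In the induction step, each index that stays active carries the weight $e^{-c}$, where $c=c_{s+1,i}\le\ln2$. The weighted law of its outcome has mass $\frac13+\frac23e^{-c}\ge e^{-2c/3}$. After normalization, it gives probability at least $1/2$ to staying active. The one-round bound applies and proves the claim.

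By Lemma~\ref{l:game}(a), the indices set aside have a signed sum in $B/2$ with conditional probability at least $2^{-\nu}$. Since $\sum r_s\le1/2$, the probability in the lemma is at least $F_0$ evaluated at the full index set. Finally,
\[
 c_{0,i}\le\sum_s(2/3)^sb_{s,i}+(2/3)^T\ln2 .
\]
Let $T\to\infty$ and use \eqref{rounds}.
\end{proof}

We pass from signs to general summands by repeated halving, in the spirit of \cite{LSV}. Roundings with prescribed marginals and an entropy bound also appear in \cite{AS}. Put $c_1=1/(48C_0)$ and $g_\alpha(x)=\min\{x,x^\alpha\}$. This function is concave, and $g_\alpha(\lambda x)\le\max\{\lambda,\lambda^\alpha\}g_\alpha(x)$.

\begin{lem}\label{l:vec}
Let $0<\alpha\le1$. Let $P_1,\dots,P_n$ be centered laws on $\{|y|\le c_1\}\subset\R^m$, and put $x_j=\sum_i\int y_j^2\,dP_i$. There is a joint law $Q$ with marginals $P_1,\dots,P_n$, under which the sum of the $n$ vectors lies in $B$ almost surely, and such that
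\[
 \KL\Big(Q\,\Big|\bigotimes P_i\Big)\le C_\alpha\sum_jg_\alpha(x_j).
\]
\end{lem}

\begin{proof}
First let each $P_i$ be centered and uniform on a list of $2^T$ points of norm at most $2c_1$. For $s=T,\dots,1$, split each current list of $2^s$ points into pairs, and keep one point of each pair $(y,y')$ according to a sign. The sum of the means of the lists changes by $\sum\pm2^{-s}(y-y')$, where the sum is over all pairs of all lists.

Choose the signs uniformly, conditioned on this change lying in $r_sB$, where $r_s=2^{-s/4}/6$. Note that $\sum r_s<1$. The condition is invariant under reversal of all signs. So every point survives each stage with conditional probability $1/2$, and the last survivors have the laws $P_i$.

Apply Lemma~\ref{l:signs} with $p=1$ to the vectors $2^{-s}(y-y')/r_s$. The sum of squares of their $j$th coordinates has expectation at most $72\cdot2^{-s/2}x_j$. By the chain rule and concavity, the relative entropy is at most
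\[
 C\sum_{s\ge1}\sum_jg_\alpha(72\cdot2^{-s/2}x_j)\le C_\alpha\sum_jg_\alpha(x_j).
\]
General $P_i$ are weak limits of laws of this form. The claim follows by compactness and the joint lower semicontinuity of relative entropy.
\end{proof}

\subsection{Proof of the theorem}

Inequality \eqref{main2} follows from Theorem~\ref{t:conc} and Anderson's inequality. To prove \eqref{main1}, we first find good positions of the set whose average is the origin. We then average the corresponding conditional laws.

We may assume that $K$ is compact and nonempty. We may also assume that the laws $P_i$ of the $Y_i$ have finite support. Indeed, we can replace $Y_i$ by its conditional expectations on finer and finer finite partitions. This decreases the covariance, and the bound passes to the limit because $K+rB$ is closed.

Put $K_j=K+jrB$ and $v_i=\E|Y_i|^2$. We prove \eqref{main1} with $K_5$ on the left, which suffices after rescaling $r$.

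Let $P'=qP_i$ be another law, and let $\Lambda$ be either of the two relative entropies between $P'$ and $P_i$. Then $\int(\sqrt q-1)^2dP_i\le\Lambda$. Since $|q-1|\le2|\sqrt q-1|+(\sqrt q-1)^2$, we have
\begin{equation}\label{hell}
 \int|y|^2\,|dP'-dP_i|\le2\sqrt{v_i\Lambda}+\Lambda .
\end{equation}

\subsubsection{Good positions surround the origin}

Let $\psi(y)=\ln\P\{X\in y+K_4\}$. We claim that for every $\lambda\in\R^m$,
\begin{equation}\label{tilt}
 \sup_y\,[\psi(y)-\langle\lambda,y\rangle]\ge-\Phi,\qquad\text{where}\quad\Phi=-\ln\P\{G\in K_1\}+CV/r^3 .
\end{equation}

Put $\Lambda_i=\ln\E e^{-\langle\lambda,Y_i\rangle}$ and $dP_i^\lambda=e^{-\langle\lambda,y\rangle-\Lambda_i}dP_i$. As $P_i$ is centered, $\Lambda_i=\KL(P_i|P_i^\lambda)$. By \eqref{hell},
\[
 d_i:=\int|y|^2\,|dP_i^\lambda-dP_i|\le2\sqrt{v_i\Lambda_i}+\Lambda_i .
\]
Let $G^\lambda$ be centered Gaussian with the covariance that $X$ has under the tilted laws. This covariance is dominated by that of $G$ plus a positive semidefinite matrix of trace $\sum d_i$. Anderson's inequality and \eqref{sidak} give
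\[
 \P\{G^\lambda\in K_2\}\ge\P\{G\in K_1\}\exp\Big(-C\sum d_i/r^2\Big).
\]

Let $F(x)=\ind_{K_3}(x)e^{\langle\lambda,x\rangle}$. By the symmetry of $G^\lambda$ and $K_2$,
\[
 \E F(G^\lambda+rZ)\ge\P\{G^\lambda\in K_2\}\ \E e^{r\langle\lambda,Z\rangle}.
\]
On the other hand, under the tilted laws,
\[
 \mathbb E^\lambda F(X-y+rZ)\le\exp\Big(\psi(y)-\langle\lambda,y\rangle-\sum\Lambda_i\Big)\,\E e^{r\langle\lambda,Z\rangle}.
\]
Apply Proposition~\ref{p:smooth} to the tilted summands after centering them; the centering does not affect the supremum over $y$. Here $\LL\le2\sum(v_i+d_i)/r^3$. So the left-hand side of \eqref{tilt} is at least
\[
 \ln\P\{G\in K_1\}-CV/r^3+\sum_i(\Lambda_i-Cd_i/r^2).
\]
For large $r$, the $i$th term of the last sum is at least $-Cv_i/r^4$. This proves \eqref{tilt}.

The function $\psi$ is upper semicontinuous, takes finitely many values, and equals $-\infty$ outside a compact set. Hence the convex hull of its hypograph is closed. By \eqref{tilt} and the separation theorem, this hull contains $(0,-\Phi)$. So there are points $y_1,\dots,y_J$ and probability weights $\pi_l>0$ with
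\begin{equation}\label{centers}
 \sum_l\pi_ly_l=0,\qquad-\sum_l\pi_l\psi(y_l)\le\Phi .
\end{equation}
Note also that $\Phi\le CV/r^2$, by \eqref{sidak}.

\subsubsection{Averaging the conditional laws}

We couple the conditional laws one coordinate at a time, as is done for displacement convexity on product spaces in \cite{GRST}. Let $Q^l$ be the law of $(Y_1,\dots,Y_n)$ given $X\in y_l+K_4$.

Construct an array $\mathbf a=(a_k^l)$, $0\le l\le J$, successively in $k$. Given the entries before time $k$, let $q_k^lP_k$ be the conditional law under $Q^l$ of the $k$th term given $a^l_1,\dots,a^l_{k-1}$. Draw $a_k^0$ from $P_k$. For $l\ge1$, draw $a_k^l$ from $q_k^lP_k$, maximally coupled with $a_k^0$. Then $(a_k^l)_k$ has law $Q^l$. By the chain rule and \eqref{centers},
\begin{equation}\label{chain}
 \sum_k\sum_l\pi_l\,\E\KL(q_k^lP_k|P_k)\le\Phi .
\end{equation}

Let $\nu_k=\sum_l\pi_l\delta_{a_k^l}$, with mean $\bar a_k$. By convexity and \eqref{centers}, $\sum_k\bar a_k\in K_4$. By \eqref{hell}, \eqref{chain} and the Cauchy--Schwarz inequality,
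\[
 \sum_k\E\!\int|z-\bar a_k|^2d\nu_k\le\sum_{k,l}\pi_l\,\E|a_k^l-a_k^0|^2\le4\sqrt{V\Phi}+2\Phi\le CV/r .
\]
For each $\mathbf a$, apply Lemma~\ref{l:vec} with $\alpha=1$ to the laws $\nu_k$, centered and scaled by $1/r$. We obtain a law $Q_{\mathbf a}$ of $z=(z_1,\dots,z_n)$ with marginals $\nu_k$ such that
\[
 \sum_kz_k\in K_5\quad\text{a.s.},\qquad\E\KL\Big(Q_{\mathbf a}\Big|\bigotimes\nu_k\Big)\le CV/r^3 .
\]

It remains to compare $z$ with $(Y_k)$. Let $\kappa_k(\mathbf a_k)$ be the conditional probability of the $k$th column of the array given the earlier ones. Put $\bar q_k=\sum_l\pi_lq_k^l$; it depends only on the earlier columns. Define, with $0/0=0$,
\[
 \mathbf Q(\mathbf a,z)=Q_{\mathbf a}(z)\prod_k\kappa_k(\mathbf a_k),\qquad
 \mathbf P(\mathbf a,z)=\prod_k\frac{\kappa_k(\mathbf a_k)\,\nu_k(z_k)}{\bar q_k(z_k)} .
\]
We have $\sum_{\mathbf a_k}\kappa_k(\mathbf a_k)\nu_k(z_k)=\bar q_k(z_k)P_k(z_k)$. Summing over $\mathbf a_n,\dots,\mathbf a_1$ in this order shows that the $z$-marginal of $\mathbf P$ is at most $\bigotimes P_k$. The same identity shows that under $\mathbf Q$, given the columns before $k$, the vector $z_k$ has law $\bar q_kP_k$. Therefore
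\[
 -\ln\P\{X\in K_5\}\le\KL(\mathbf Q|\mathbf P)
 =\E\KL\Big(Q_{\mathbf a}\Big|\bigotimes\nu_k\Big)+\sum_k\E\KL(\bar q_kP_k|P_k).
\]
By convexity and \eqref{chain}, the right-hand side is at most $CV/r^3+\Phi$. This proves \eqref{main1}.

\begin{proof}[Proof of Corollary~\ref{c:tools}]
For the first claim, apply Theorem~\ref{t:conc}, Anderson's inequality and \eqref{main1}, with $r/2$ in place of $r$. For the second, apply \eqref{main2}, the correlation inequality and \eqref{main1} in the same way. For the third, apply Theorem~\ref{t:main} to cubes with enlargement $r^{3/4}$, and then use \eqref{convex} with $\eta=r^{-1/4}$ and \eqref{sidak}.
\end{proof}

\section{Proof of Theorem~\ref{t:lin}}

\subsection{Preliminaries}

Write $f=f_N$, $\Delta=\Delta_N$ and $D=N/\Delta$. Then $\sigma_\Delta\sim f$, and both $\Delta$ and $D$ tend to infinity. Put $\varphi_N(f)=-\ln\P\{\max_{n\le N}|S_n^G|\le f\}$. We shall show that for each fixed $\eta>0$,
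\begin{align}
 \ln\P\{\max_{n\le N}|S_n|\le(1+4\eta)f\}&\ge-\varphi_N(f)-o(D),\label{low}\\
 \ln\P\{\max_{n\le N}|S_n|\le f\}&\le-\varphi_N((1+3\eta)f)+o(D).\label{up}
\end{align}
Since $\varphi_N(f/2)=O(D)$ by \cite[Theorem 1]{AL}, the theorem then follows from \eqref{convex}, on using \eqref{low} for the boundary $f/(1+4\eta)$.

For a sequence $c$ on $\Z$, write $\|c\|$ for its $\ell_2$-norm and $\nabla_mc=c-c(\cdot-m)$. Let $\ind_t$ be the indicator of $\{0,\dots,t-1\}$. Then $\sigma_t=\|a*\ind_t\|$ and $\nabla_m\ind_t=\nabla_t\ind_m$. A value of $c^2$ on an interval is at most its average plus its variation there. Hence, for all $i\in\Z$ and $t\ge1$,
\begin{equation}\label{sample}
 \sum_jc(i+jt)^2\le\|c\|^2/t+2\|c\|\,\|\nabla_1c\| .
\end{equation}

\subsection{Proof of the lower bound}

Theorem~\ref{t:main} does not apply directly. For example, if $H>1/2$, one innovation may move $S_N$ by far more than $f$. We shall group the innovations into blocks, couple the block sums with Gaussian variables, and use the balancing lemmas to cancel all the errors.

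Let
\[
 \theta=\min\{H,1-H\}/10,\qquad p=3/\theta .
\]
We use a small $\eps$, a large $M$ and a small $\delta$, chosen in this order; after that $N\to\infty$. Constants $c,C$ may now depend on $\eta$, $a$ and the law of $\zeta_0$. Dependence on $\eps$ or $M$ is shown by subscripts.

The letters $t,m,k$ denote powers of two. Choose powers of two $\bar N\in(N,2N]$ and $L\in[\eps\Delta,2\eps\Delta)$. Put
\[
 w_t=c\min\{t/\Delta,\Delta/t\}^\theta,\qquad s_t=\frac{\sigma_t}{fw_t},
\]
with $c$ such that $\sum_tw_t\le1$. Potter's bounds for regularly varying sequences give
\begin{equation}\label{potter}
 s_t\le C(t/\Delta)^{H-2\theta}\quad(t\le\Delta),\qquad s_t\le C(t/\Delta)^{H+2\theta}\quad(t\ge\Delta).
\end{equation}

For a finitely supported input $u$, let $S_n(u)=\sum_{i=1}^n(a*u)_i$. For $t<\bar N$ and $0\le j<\bar N/2t$, put
\[
 (Ru)_{t,j}=\frac1{\eta fw_t\,t}\sum_{n=2tj}^{2tj+t-1}\big(S_{n+t}(u)-S_n(u)\big)
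 =\frac{(\gamma_t*u)(2tj+2t-1)}{\eta fw_t},
\]
where $\gamma_t=a*\ind_t*\ind_t/t$. There are at most $N/t$ coordinates of scale $t$. The Haar expansion of the path on $\{0,\dots,\bar N-1\}$ shows that
\begin{equation}\label{R}
 \max_{n\le N}|S_n(u)|\le\eta f\,|Ru|_\infty .
\end{equation}

On the input side, \emph{block} $b\in\Z$ is the interval $[bL,(b+1)L)$. Let $\chi_b$ be its indicator divided by $\sqrt L$, and put $U_b=R\chi_b$. For an interval $I$ of length $2m$, let $h_I$ be its normalized Haar function, a translate of $\nabla_m\ind_m/\sqrt{2m}$. On block $b$ the innovations expand as
\[
 \zeta=Z_b\chi_b+\sum_Id_Ih_I ,
\]
where $I$ runs over the dyadic subintervals of the block of length at least two.

\begin{lem}\label{l:est}
Let $m\le L$. Then $|Rh_I|\le Cs_m$ for every interval $I$ of length $2m$. With sums over dyadic $I$ of this length,
\begin{equation}\label{haar}
 \sum_I(Rh_I)_{t,j}^2\le\frac{C\sigma_m^2\min\{1,t/m\}}{(fw_t)^2},\qquad\sum_I|Rh_I|^2\le C\,\frac Nm\,s_m^2 .
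\end{equation}
Moreover, $|U_{b+1}-U_b|\le C$, and for all $k$,
\begin{equation}\label{U}
 \sum_{t,j}g_\theta\Big(\sum_b(U_b)_{t,j}^2\Big)\le C_\eps D,\qquad\sum_b|U_{b+k}-U_b|^2\le C_\eps Dk^{1-4\theta}.
\end{equation}
\end{lem}

\begin{proof}
Up to translation, $c=\gamma_t*h_I$ equals $(a*\ind_m)*\nabla_m\ind_t*\ind_t/(t\sqrt{2m})$. The $\ell_1$-norm of $\nabla_m\ind_t$ is $2\min\{m,t\}$, so
\[
 \|c\|+t\|\nabla_1c\|\le C\sigma_m\min\{m,t\}/\sqrt m .
\]
Now \eqref{sample} with step $2m$ gives the first part of \eqref{haar}. With step $2t$ it gives the bound $C\sigma_m^2\min\{t/m,m/t\}$. Divide by $(\eta fw_t)^2$ and sum over $t$, using $w_m/w_t\le\max\{t/m,m/t\}^\theta$. This yields $|Rh_I|\le Cs_m$. The case $m=L$ gives $|U_{b+1}-U_b|\le C$.

For the second part of \eqref{haar} and $t<m$, divide the indices $j$ into at most $N/m$ groups of $m/t$ consecutive ones. The sum over $I$ and one group samples $c^2$ once along a progression of step $2t$. For $t\ge m$, use the first part. In both cases scale $t$ contributes at most
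\[
 C(N/m)\,\sigma_m^2\min\{t/m,m/t\}/(fw_t)^2 ,
\]
and we sum over $t$.

For $t<L$, the sequence $\gamma_t*\chi_b$ obeys the same bounds as $c$ with $m=L$. So the scales $t<L$ contribute at most $C(N/L)s_L^2\le C_\eps D$ to $\sum_b|U_b|^2$, and hence to both sums in \eqref{U}. For $t\ge L$, Bessel's inequality and $\|\gamma_t\|\le\sigma_t$ give $\sum_b(U_b)_{t,j}^2\le Cs_t^2$. As $\sum_{t\ge L}(N/t)s_t^{2\theta}\le C_\eps D$, the first part of \eqref{U} follows.

Next, \eqref{potter} and $2H+4\theta-1\le1-4\theta$ give
\[
 (N/t)s_t^2\le C_\eps D(t/L)^{1-4\theta},\qquad t\ge L .
\]
This handles the scales $L\le t\le kL$ in the second part of \eqref{U}. For $t>kL$, use Bessel's inequality with
\[
 \|\nabla_{kL}\gamma_t\|=\|a*\ind_{kL}*\nabla_t\ind_t\|/t\le2\sigma_{kL}.
\]
These scales contribute at most $C(N/kL)s_{kL}^2$ in total.
\end{proof}

\subsubsection{Lower frequencies}

The vectors $U_b$ may be very long, but they vary slowly with $b$. We reserve a few blocks that will be used to cancel the long parts.

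Expand $b\mapsto U_b$ in the Haar basis of $\ell_2(\Z)$. For a dyadic interval $J$ of $2k$ block indices, let $\beta_J$ be the Euclidean distance between the averages of $U$ over its two halves. By \eqref{U},
\[
 \sum_{|J|=2k}\beta_J^2\le\frac1k\sum_b|U_{b+k}-U_b|^2\le C_\eps Dk^{-4\theta}.
\]
Call $J$ \emph{bad} if $\beta_J>Mk^{-\theta}$. There are at most $C_\eps DM^{-2}k^{-2\theta}$ bad intervals of length $2k$, so
\begin{equation}\label{bad}
 \sum_{J\text{ bad}}|J|^\theta\le C_\eps DM^{-2}.
\end{equation}

Write $U=U'+U''$, where $U''$ collects the terms of the bad intervals. The part of $U'$ coming from length $2k$ is bounded by $Mk^{-\theta}$. The sum over $b$ of the $p$th powers of its norms is at most
\[
 2k\,(Mk^{-\theta})^{p-2}\,C_\eps Dk^{-4\theta}\le C_{\eps,M}Dk^{-2}.
\]
By Minkowski's inequality and orthogonality,
\begin{equation}\label{good}
 |U_b'|\le CM,\qquad\sum_b|U_b'|^p\le C_{\eps,M}D,\qquad\sum_b(U_b')_{t,j}^2\le\sum_b(U_b)_{t,j}^2 .
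\end{equation}

Group the indices $b$ lying in bad intervals into \emph{cells}, according to the smallest half of a bad interval that contains $b$. Then $U''$ is constant on each cell and vanishes outside the cells. In each cell $\Gamma$ we shall choose a subset $\Gamma^*$ of $n_\Gamma=\lceil|\Gamma|^\theta\rceil$ indices.

The \emph{steering} blocks are the elements of the sets $\Gamma^*$, together with $b$ and $b+1$ whenever $U_b''\ne U_{b+1}''$. All other blocks are \emph{ordinary}. List the steering blocks as $b_1<\dots<b_\nu$, and set $U_{b_{\nu+1}}=0$. Then
\begin{equation}\label{steer}
 \nu\le C_\eps DM^{-2},\qquad|U_{b_i}-U_{b_{i+1}}|\le CM\quad(1\le i\le\nu).
\end{equation}
The first bound follows from \eqref{bad}. For the second, two consecutive steering blocks are either adjacent or have the same value of $U''$, and $U''_{b_\nu}=0$.

Add one coordinate for each cell, with unit vector $\mathbf e_\Gamma$. Put $V_b=(U_b,0)$ for $b$ outside the cells, and
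\[
 V_b=\Big(U_b-\frac1{n_\Gamma}\sum_{b'\in\Gamma^*}U_{b'},\ \frac{\mathbf e_\Gamma}{n_\Gamma}\Big),\qquad b\in\Gamma .
\]
In both formulas $U$ may be replaced by $U'$. Hence $|V_b|\le CM$. We can choose the sets $\Gamma^*$ so that
\begin{equation}\label{V}
 \sum_b|V_b|^p+\sum_ig_\theta\Big(\sum_b(V_b)_i^2\Big)\le C_{\eps,M}D,
\end{equation}
where $i$ runs over all coordinates. Indeed, choose them uniformly at random. For the old coordinates, the bound holds in expectation by Jensen's inequality, \eqref{good} and \eqref{U}. The new coordinate of $\Gamma$ contributes at most $C|\Gamma|^{1-p\theta}+|\Gamma|^\theta$, and \eqref{bad} applies.

Finally, fix a finite range of blocks containing all cells and steering blocks. Take it so large that, with probability at least $1/2$, the innovations outside it contribute at most $\eta f$ to $\max_{n\le N}|S_n|$. From now on we consider only blocks in this range.

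\subsubsection{Main frequencies}

Let $P_L$ be the law of one block of innovations, and write $\Sigma$ for its sum divided by $\sqrt L$. We need an exact martingale coupling of $\Sigma$ with a truncated Gaussian variable.

\begin{lem}\label{l:coup}
Let $0<\delta<1/2$. There is a law $\mu$, obtained by conditioning a centered normal law of variance at most one on a bounded symmetric interval, with the following property. For large $L$ there are laws $\kappa_x=q_x(\Sigma)P_L$, $x\in\operatorname{supp}\mu$, with $q_x$ bounded uniformly in $x$ and $L$, such that $\int\kappa_x\,d\mu(x)=P_L$. Under $\kappa_x$, the error $e=\Sigma-x$ satisfies
\[
 \E e=0,\qquad\E|e|^{2p}\le C\delta^{2p},\qquad\P\{e\ge\delta\}\ge\tfrac1{10},\qquad\P\{e\le-\delta\}\ge\tfrac1{10}.
\]
\end{lem}

\begin{proof}
Write a standard normal variable as $g=g_1+g_2$, with independent normal terms of variances $1-\delta^2$ and $\delta^2$. Let $\pi=\P\{|g_1|>T\}$, and let $\mu$ be the law of $(1-\pi)g_1$ given $|g_1|\le T$. For $x=(1-\pi)x'$ consider the law
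\[
 (1-\pi)\,\mathcal N(x',\delta^2)+\pi\operatorname{Law}\big(g\ \big|\ |g_1|>T\big).
\]
It has mean $x$, and its $\mu$-mixture is standard normal. For large $T$ it satisfies the three inequalities with room to spare. Its density $q_x^0$ with respect to the standard normal law is bounded, bounded away from zero, and Lipschitz, all uniformly in $x$. Also $\int q_x^0\,d\mu\equiv1$.

Put $q_x(z)=q_x^0(z)+\alpha_x+\alpha_x'\tanh z$, where $\alpha_x,\alpha_x'$ solve the linear equations $\int q_x(\Sigma)\,dP_L=1$ and $\int\Sigma q_x(\Sigma)\,dP_L=x$. The matrix of this system does not depend on $x$ and has an invertible limit as $L\to\infty$. The right-hand sides have $\mu$-mean zero, and they tend to zero uniformly by the central limit theorem. The same is then true of $\alpha_x,\alpha_x'$. So $\int q_x\,d\mu\equiv1$, and $q_x>0$ for large $L$. The inequalities follow from the central limit theorem with convergence of moments.
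\end{proof}

Consider any block law $q(\Sigma)P_L$, where $q$ has a bound independent of $N$. It is exchangeable. Swap corresponding terms of the two halves of $I$ at random, and apply the inequalities of Khintchine and Jensen. This bounds $\E|d_I|^{2p}$ by $C$ times the expectation of the block average of $|\zeta_i|^{2p}$. That average converges in $L_1(P_L)$ to a constant. So for large $N$,
\begin{equation}\label{mom}
 \E|d_I|^{2p}\le C ,
\end{equation}
where $C$ does not depend on the bound for $q$.

For $m<L$, let $\omega_{b,m}$ be the maximum of $|Rh_I|/w_m$ over the dyadic $I$ of length $2m$ in block $b$. Call the content of block $b$ \emph{regular} if $|d_I|\,\omega_{b,m}\le c_1$ for all such $m$ and $I$. By \eqref{mom}, it is irregular with probability at most
\[
 \pi_b^2:=C\sum_{m<L}(L/m)\,\omega_{b,m}^{2p}.
\]
Lemma~\ref{l:est} gives $\omega_{b,m}\le C(m/\Delta)^{7\theta}$ and $\sum_b\omega_{b,m}^2\le CN/m$. Since $7\theta(p-2)\ge20$,
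\[
 \sup_b\pi_b\le C\eps,\qquad\sum_b\pi_b\le C\sum_{m<L}(L/m)^{1/2}\,\frac Nm\,(m/\Delta)^{20}\le C\eps D .
\]

Now fix values $x_b\in\operatorname{supp}\mu$ for the ordinary blocks. Let $P_x$ be the product law with factors $\kappa_{x_b}$ on ordinary blocks and $P_L$ on steering blocks. Our aim is to show that, uniformly in $x$,
\begin{equation}\label{aim}
 -\ln P_x\Big\{\Big|R\Big(\zeta-\sum_bx_b\chi_b\Big)\Big|_\infty\le3\Big\}
 \le\big(C\eps^\theta+C_\eps M^{-2}\ln M+C_{\eps,M}\delta^{2\theta}\big)D .
\end{equation}
We do this by constructing a law that is concentrated on this event and has small entropy relative to $P_x$.

\emph{Ordinary blocks.} Put $e_b=Z_b-x_b$ and $\tilde\pi_b=\pi_b+C(\delta|V_b|)^p$. These last numbers are uniformly small. Remove from $\kappa_{x_b}$ the event that the block is irregular or $|e_bV_b|>c_1$. It has probability at most $\tilde\pi_b^2$, so its removal changes the integral of $e_b$ by at most $C\delta\tilde\pi_b$. Restore this integral to zero by removing further mass, at most $C\tilde\pi_b$, from $\{e_b\ge\delta\}$ or from $\{e_b\le-\delta\}$. After normalization we obtain a law
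\[
 \kappa_b'\le(1+C\tilde\pi_b)\,\kappa_{x_b}.
\]
Under it the block is regular, and $e_bV_b$ is centered and has norm at most $c_1$.

Apply Lemma~\ref{l:vec} with $\alpha=\theta$ to the vectors $e_bV_b$. Given these vectors, draw the blocks independently from their conditional laws under $\kappa_b'$. The resulting law has marginals $\kappa_b'$ and satisfies
\begin{equation}\label{bal}
 \Big|\sum_{b\text{ ordinary}}e_bV_b\Big|_\infty\le1 .
\end{equation}
By \eqref{V}, its entropy relative to $\bigotimes\kappa_{x_b}$ is at most $C\eps D+C_{\eps,M}\delta^{2\theta}D$.

\emph{Steering blocks.} For $b\in\Gamma^*$, put $y_b=-n_\Gamma^{-1}\sum e_{b'}$, where the sum is over ordinary $b'\in\Gamma$. For the other steering blocks put $y_b=0$. Then \eqref{bal} says that $|y_b|\le1$ and
\[
 \Big|\sum_{b\text{ ordinary}}e_bU_b+\sum_iy_{b_i}U_{b_i}\Big|_\infty\le1 .
\]
The value $Z_{b_i}=y_{b_i}$ may be unattainable. We therefore carry each error forward, as in sigma-delta quantization \cite{DD}. Let $\tau=c/M$ and $z_i=\tau^{-1}\sum_{l\le i}(Z_{b_l}-y_{b_l})$. Summation by parts gives
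\[
 \sum_i(Z_{b_i}-y_{b_i})U_{b_i}=\sum_iz_i\,\tau(U_{b_i}-U_{b_{i+1}}).
\]
Let $c$ be small. By \eqref{steer} and Lemma~\ref{l:game}(b), this vector has maximum norm at most one provided that $|z_i-t_i|\le1/2$ for all $i$.

Given the earlier blocks, the $i$th condition asks $Z_{b_i}$ to lie in a subinterval of $[-2,2]$ of length $\tau$. For large $N$ this has $P_L$-probability at least $c\tau$. Given this event, \eqref{mom} applies, so the block is regular with probability at least $1/2$. Draw the steering blocks successively, conditioned on both events. This adds at most $\nu\ln(CM)\le C_\eps DM^{-2}\ln M$ to the relative entropy.

At this point all blocks are regular, all coefficients $d_I$ satisfy \eqref{mom}, and
\begin{equation}\label{sums}
 \Big|\sum_bZ_bU_b-\sum_{b\text{ ordinary}}x_bU_b\Big|_\infty\le2 .
\end{equation}

\subsubsection{Higher frequencies}

The terms $d_Ih_I$ are balanced by permuting the innovations inside the blocks. Swapping the halves of a dyadic interval $I$ reverses the sign of $d_I$. It leaves the block sums and the coarser coefficients unchanged, and it permutes the finer ones. In particular, it preserves regularity and \eqref{sums}.

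For $m=L/2,L/4,\dots,1$ in turn, decide by fair coins which dyadic intervals of length $2m$ to swap, conditioned on the outcome satisfying
\[
 \Big|\sum_{|I|=2m}d_IRh_I\Big|_\infty\le w_m .
\]
Together with \eqref{sums}, this puts the final configuration in the event of \eqref{aim}. Unconditioned swaps preserve $P_x$. So the relative entropy increases by at most the expected cost of these conditionings.

Each conditioning event is symmetric, so every single coin is fair given the earlier stages. Hence each coefficient of level $m$ has been moved to a uniformly distributed position of that level in its block. Thus \eqref{mom} still holds at stage $m$. By regularity, Lemma~\ref{l:signs} applies with $\alpha=1$. With \eqref{haar} and Minkowski's inequality, it bounds the total expected cost by
\[
 C\sum_{m<L}\sum_t\frac Nt\min\{v_{m,t},v_{m,t}^p\},\qquad v_{m,t}=\frac{\sigma_m^2\min\{1,t/m\}}{(fw_tw_m)^2}.
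\]

For $t\ge\Delta$ we have $v_{m,t}\le C(m/\Delta)^\theta(t/\Delta)^{2\theta}$, and these terms sum to at most $C\eps^\theta D$. For $t<\Delta$ we have $v_{m,t}\le C(\min\{t,m\}/\Delta)^\theta$. Since $p\theta=3$, this gives $(N/t)v_{m,t}^p\le CD\,tm/\Delta^2$, and these terms sum to at most $C\eps D$. This proves \eqref{aim}.

Now let the $x_b$ be independent with law $\mu$. The mixture of the laws $P_x$ is then the law of the i.i.d.\ innovations. The correlation inequality allows us to remove the truncation in $\mu$, and the $\chi_b$ are orthonormal. By Anderson's inequality, therefore,
\[
 \P\Big\{\max_{n\le N}\Big|S_n\Big(\sum_bx_b\chi_b\Big)\Big|\le f\Big\}\ge e^{-\varphi_N(f)}.
\]
Integrate the bound \eqref{aim} over this event, use \eqref{R}, and add the independent innovations outside our finite range. The bracket in \eqref{aim} can be made arbitrarily small by the choice of $\eps$, then $M$, then $\delta$. This proves \eqref{low}.

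\subsection{Proof of the upper bound}

Here only finite variance is used. Fix $\eps>0$, and now put
\[
 L=\lceil\eps\Delta\rceil,\qquad m=\lfloor N/L\rfloor,\qquad k=\lceil\eps^{-2}\rceil,\qquad r=\eta f/k .
\]
Consider the vector of increments
\[
 X=(S_{jL}-S_{(j-1)L})_{j\le m}=\sum_i\zeta_iu_i,\qquad u_i=\big((a*\ind_L)(jL-i)\big)_{j\le m}.
\]
We have $\sum|u_i|^2=m\sigma_L^2=O(Dr^2)$. By \eqref{sample},
\[
 \sup_i|u_i|^2\le\sigma_L^2/L+4\sigma_1\sigma_L=o(r^2).
\]
Hence $\LL=o(D)$ by dominated convergence. Let $A\subset\R^m$ consist of the vectors whose partial sums lie in $[-f,f]$. Theorem~\ref{t:conc} gives
\[
 \P\{\max_{n\le N}|S_n|\le f\}\le e^{o(D)}\,Q_G(A+rB).
\]

The partial sums of any vector in $rB$ stay within $2kr=2\eta f$ of one of at most $3^{m/k}$ fixed sequences. To see this, round every $k$th partial sum down to a multiple of $kr$. By Anderson's inequality,
\[
 Q_G(A+rB)\le3^{m/k}\,\P\{\max_{j\le m}|S^G_{jL}|\le(1+2\eta)f\}.
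\]
By the correlation inequality and stationarity,
\[
 e^{-\varphi_N((1+3\eta)f)}\ge\P\{\max_{j\le m}|S^G_{jL}|\le(1+2\eta)f\}\ \P\{\max_{n\le L}|S_n^G|\le\eta f\}^{m+1}.
\]
The Gaussian sums converge weakly to FBM \cite{Taq}. So the last probability tends to
\[
 \P\{\sup_{[0,1]}|W^H|\le\eta\eps^{-H}\}=1-o(\eps),\qquad\eps\to0 .
\]
Since $m\sim D/\eps$, letting $N\to\infty$ and then $\eps\to0$ proves \eqref{up}.

\section{Proof of Theorem~\ref{t:emp}}\label{p:emp}

Let $J=\lceil\log_2n\rceil$ and $b=(J+1)^{d/2}$. Let $I$ run over the dyadic boxes in $[0,1)^d$ whose sides are at least $2^{-J}$. These boxes form $b^2$ partitions of the cube. Hence the centered vectors
\[
 Y_i=b^{-1}\big(\ind_I(U_i)-|I|\big)_I
\]
satisfy $|Y_i|\le1$, and $V\le n$.

For $x$ on the grid of mesh $2^{-J}$, fix a partition $\mathcal I_x$ of $[0,x)$ into at most $b^2$ such boxes. Define the seminorm
\[
 \|y\|=b\max_x\Big|\sum_{I\in\mathcal I_x}y_I\Big|\le b^3|y|_\infty .
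\]
By monotonicity, $\|X\|\le D_n^*\le\|X\|+d$. Also, $\|G\|$ is distributed as the maximum of $\sqrt n\,|W^0|$ over the grid. With probability at least $1/2$, the oscillation of $\sqrt n\,W^0$ on every grid cube is at most $C_d\sqrt{\ln n}=o(t_n)$. This event is convex and symmetric, so the correlation inequality applies to it.

Put $\eps=t_n/\sqrt n$ and $\varphi(\eps)=-\ln\P\{\sup|W^0|\le\eps\}$. Fix a small $\eta>0$, and apply Theorem~\ref{t:main} to the balls of $\|\cdot\|$ with $r=\eta t_n/b^3$. Here $r\to\infty$ and
\[
 V/r^3\le\eps^{-2}\,b^9/(\eta^3t_n)=o(\eps^{-2}).
\]
We obtain
\[
 \varphi((1+2\eta)\eps)-o(\eps^{-2})\le-\ln\P\{D_n^*\le t_n\}\le\varphi((1-2\eta)\eps)+o(\eps^{-2}).
\]
Since $W^0$ is independent of $W(1,\dots,1)$, we have
\[
 e^{-\varphi(\eps)}\ge\P\{\sup|W|\le\eps\}\ge c\,\eps\,e^{-\varphi(\eps/2)}.
\]
So $\varphi$ also has the order \eqref{BNU}. In particular, $\varphi(\eps/2)=O(\varphi(\eps))$ and $\eps^{-2}=O(\varphi(\eps))$. Use \eqref{convex} and let $\eta\to0$. This proves the theorem.

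\begin{rem}
Two questions remain open. First, we do not know the optimal dependence of the error on $r$ in Theorem~\ref{t:main}. Second, our proof of \eqref{low} uses a finite but large number of moments, depending on $H$, whereas two moments suffice for random walks. What is the weakest moment assumption in Theorem~\ref{t:lin}?
\end{rem}

\end{document}
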